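\documentclass[prd,11pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Quantization of general linear electrodynamics on all flat area metric spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General linear electrodynamics is physically viable only if its quartic dispersion relation is bi-hyperbolic and energy-distinguishing. We show that this is the case if and only if the constitutive map on two-forms has no real eigenvalue, which solves a problem posed by Rivera and Schuller. Exactly three of the 23 algebraic classes of area metrics qualify, each in its entirety. The same criterion is necessary and sufficient for a positive Hamiltonian, up to the overall sign of the action. Canonical quantization therefore yields a stable and observer-independent vacuum on every flat area metric spacetime, without any additional energy condition. As an application we derive the Casimir energy for arbitrary constitutive tensor and plate orientation, and evaluate it in closed form for a biaxial medium, whose dispersion relation is irreducible.
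\end{abstract}
\maketitle

\section{Introduction}
A local, linear and lossless theory of electromagnetism requires no metric. It is specified by the constitutive tensor $G^{\alpha\beta\gamma\delta}=G^{\gamma\delta\alpha\beta}=-G^{\beta\alpha\gamma\delta}$ in the action \cite{hehl}
\begin{equation}\label{action}
 S[A]=-\frac18\int d^4x\; G^{\alpha\beta\gamma\delta}F_{\alpha\beta}F_{\gamma\delta}\,,\qquad F=dA\,,
\end{equation}
where the volume density has been absorbed into $G$. This tensor has 21 independent components, and is called an area metric if it is invertible. Its dispersion relation is quartic. For the theory to be predictive, and for observers to agree on the sign of the energy of a photon, the quartic must be bi-hyperbolic and energy-distinguishing \cite{rrs}. One then speaks of an area metric \emph{spacetime}.

Rivera and Schuller \cite{rs} developed the canonical quantization of (\ref{action}). Their constraint analysis is general, but they construct the vacuum and prove its stability only for a family of codimension two within one algebraic class. They evaluate the Casimir force when, in addition, the quartic factorizes into two metrics. They also pose the problem of characterizing all area metric spacetimes. The known partial answer excludes 16 of the 23 algebraic classes \cite{sww,rrs}, and does not say which members of the other seven are admissible.

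Later work extended the quantization under further hypotheses. Pfeifer and Siemssen \cite{ps} gave a covariant algebraic quantization, and constructed a ground state provided that the constitutive tensor makes a certain energy product positive. Fewster, Pfeifer and Siemssen \cite{fps} proved quantum energy inequalities, assuming a single hyperbolicity double cone and the classical weak energy condition, and treated the uniaxial crystal explicitly. The interacting theory has been studied to first order around a metric \cite{gst}. Perlick \cite{perlick} characterized the constitutive laws with symmetric hyperbolic evolution equations, and Dahl \cite{dahl} those with two Lorentzian light cones. The exact Casimir results known to us concern uniaxial or bi-metric media between the plates \cite{deng,mostepanenko,escobar}, or anisotropic bodies separated by an isotropic gap \cite{rosa,philbin}.

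The present article solves the characterization problem and shows that the additional hypotheses are automatically satisfied. The answer is that $G$ defines a spacetime if and only if
\begin{equation}\label{criterion}
 \det\big(G^{[\alpha\beta][\gamma\delta]}-\lambda\,\epsilon^{[\alpha\beta][\gamma\delta]}\big)\neq0\qquad\text{for all real }\lambda\,,
\end{equation}
where the determinant is that of a $6\times6$ matrix. Section \ref{sec_causal} gives the precise statement. Sufficiency is shown in section \ref{sec_sufficient}, and necessity, which is the main difficulty, in section \ref{sec_necessary}. The Hamiltonian formulation in section \ref{sec_hamiltonian} and the quantization in section \ref{sec_quantization} then cover all area metric spacetimes at once, and section \ref{sec_casimir} applies them to the Casimir effect.

As in \cite{rs}, we take $G$ to be constant. The criterion (\ref{criterion}) is algebraic, and so holds equally at each point of a curved background.

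\section{Causal structure in terms of two-forms}\label{sec_causal}
Let $V$ be the tangent space and $\Lambda$ the six-dimensional space of real two-forms. With $\vol=dx^0\wedge dx^1\wedge dx^2\wedge dx^3$, we define two symmetric bilinear forms and an endomorphism $J$ of $\Lambda$ by
\begin{equation}
 F\wedge F'=Q(F,F')\,\vol\,,\qquad G(F,F')=\tfrac14G^{\alpha\beta\gamma\delta}F_{\alpha\beta}F'_{\gamma\delta}=Q(F,JF')\,.
\end{equation}
The constitutive map $J$ is symmetric with respect to $Q$, and (\ref{criterion}) says that it has no real eigenvalue. The field equations are $dF=0$ and $d(JF)=0$.

We use some elementary line geometry \cite{hudson}. The form $Q$ has signature $(3,3)$, and $F$ is decomposable if and only if $Q(F,F)=0$. The three-dimensional subspaces on which $Q$ vanishes form two families,
\begin{equation}
 \cE_k=\{F\,|\,k\wedge F=0\}=k\wedge V^*\,,\qquad \cB_X=\{F\,|\,\iota_XF=0\}\,,
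\end{equation}
labeled by non-zero covectors $k$ and vectors $X$. Each of these subspaces is its own $Q$-orthogonal complement, and any two of the same family intersect non-trivially. Writing $X^\perp$ for the covectors that annihilate $X$, one has
\begin{equation}\label{intersection}
 \cE_k\cap\cB_X=\begin{cases}0&\text{if }k(X)\neq0\,,\\ k\wedge X^\perp&\text{if }k(X)=0\,.\end{cases}
\end{equation}
The second case gives precisely the two-dimensional subspaces of $\cB_X$.

A plane wave $Fe^{ik\cdot x}$ solves the field equations if and only if both $F$ and $JF$ lie in $\cE_k$. Equivalently, $F$ lies in the kernel $N_k$ of the restriction of $G$ to $\cE_k$. The Fresnel polynomial and its dual are the quartics
\begin{equation}\label{polynomials}
 P(k)=-\det G(k\wedge e^i,k\wedge e^j)\,,\qquad P^\#(X)=\det G(\iota_{e_i}\iota_X\vol,\iota_{e_j}\iota_X\vol)\,,
\end{equation}
where $(k,e^1,e^2,e^3)$ and $(X,e_1,e_2,e_3)$ are bases of unit volume. The first is the determinant form of $P$ given in the appendix of \cite{rs}. The dual polynomial is defined there by the same construction applied to $G^{-1}$, so that it is the determinant of $G^{-1}$ on the annihilator $X\wedge V$ of $\cB_X$. By Jacobi's identity for complementary minors, it agrees with (\ref{polynomials}) up to a non-zero constant. The surface $P=0$ is the Kummer surface of the quadratic line complex defined by $G$ \cite{hudson,baekler}.

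By a null covector we always mean a real $k\neq0$ with $P(k)=0$. The polynomial $P$ is hyperbolic with respect to $n$ if $P(n)\neq0$ and $P(q+\lambda n)$ has only real roots $\lambda$ for every real $q$. The connected component of $\{P\neq0\}$ containing $n$ then consists of hyperbolic covectors, and is called a hyperbolicity cone \cite{garding}. An area metric defines a spacetime if $P$ and $P^\#$ are both hyperbolic, and if $P^\#$ has a hyperbolicity cone $C^\#$ on which every null covector is either strictly positive or strictly negative \cite{rrs,rs}. The elements of $C^\#$ are the observers.

Our central result is that \emph{for every constitutive tensor $G$ the following statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{$G$ defines an area metric spacetime.}
\item[(b)] \emph{$J$ has no real eigenvalue.}
\item[(c)] \emph{After replacing $G$ by $-G$ if necessary, $G$ is negative definite on some $\cE_n$ and positive definite on some $\cB_X$.}
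\item[(d)] \emph{Null covectors exist, and there is a vector $X$ that none of them annihilates.}
\item[(e)] \emph{$P$ is hyperbolic and does not vanish identically on any two-dimensional subspace of $V^*$.}
\item[(f)] \emph{All constitutive tensors in some neighborhood of $G$ have a hyperbolic Fresnel polynomial.}
\end{itemize}
Statement (c) will turn out to be the positivity of the energy density. Statement (d) makes no reference to hyperbolicity at all: it only asks that there be waves, and that for some $X$ none of them be static.

Clearly (a) implies (d). The next two sections prove (b)$\Rightarrow$(c)$\Rightarrow$(a) and (d)$\Rightarrow$(b). Statements (e) and (f) are not needed for the quantization and are treated in appendix \ref{app_hyperbolic}.

\section{Area metrics without real eigenvalues}\label{sec_sufficient}
Assume (b). Then $\Lambda\otimes\mathbb C=W\oplus\overline W$, where $W$ is the sum of the generalized eigenspaces of $J$ for the eigenvalues in the upper half-plane. Generalized eigenspaces for different eigenvalues are orthogonal with respect to the complex bilinear extension of $Q$. Hence $Q$ is non-degenerate on the three-dimensional space $W$, and in a $Q$-orthonormal basis of $W$ the map $J$ is a complex symmetric matrix $M$.

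The basis can be chosen such that $\operatorname{Im}M$ is positive definite. To see this, recall that two similar complex symmetric matrices are similar by a complex orthogonal matrix \cite{gantmacher}. The semisimple and nilpotent parts $M_s$ and $M_n$ are polynomials in $M$ and thus symmetric, so that we may take $M_s$ to be diagonal. For $\delta\neq0$ the symmetric matrix $M_s+\delta M_n$ is similar to $M$, and therefore represents $J$ in another orthonormal basis. For small $\delta$ its imaginary part is positive definite.

In such a basis, consider the real three-dimensional subspaces
\begin{equation}
 L_\pm=\{\,w+\bar w\;|\;w=e^{\mp i\pi/4}x\,,\ x\in\mathbb R^3\}\,.
\end{equation}
Their elements satisfy $Q(F,F)=2\operatorname{Re}(\mp i\,x^Tx)=0$ and $G(F,F)=\pm2\,x^T(\operatorname{Im}M)x$. Thus $L_+$ and $L_-$ intersect trivially and belong to different families, which proves (c).

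Now assume (c). Then $G$ has signature $(3,3)$ and is invertible. By (\ref{intersection}) we have $n(X)\neq0$, and we normalize $n(X)=1$. For any non-zero $p\in X^\perp$, the space $\cE_p$ contains the plane $p\wedge X^\perp\subset\cB_X$, on which $G$ is positive, and the element $p\wedge n\in\cE_n$, on which $G$ is negative. Hence
\begin{equation}\label{spacelike}
 G|_{\cE_p}\ \text{has signature }(2,1)\ \text{ and }\ P(p)\neq0\qquad\text{for all }0\neq p\in X^\perp .
\end{equation}
On $\cE_{p+\lambda n}$, the number of positive eigenvalues of $G$ thus drops from two at $\lambda=0$ to zero for large $|\lambda|$. It can change only at a root of $P(p+\lambda n)$. The change is at most the dimension of the kernel, which in turn is at most the multiplicity of the root. So the quartic $P(p+\lambda n)$ has two positive and two negative roots, and $P$ is hyperbolic with respect to $n$.

Exchanging the two families and the sign of $G$, the same argument shows that $P^\#$ has no non-trivial zero on $\ker n$ and is hyperbolic with respect to $X$. Let $C\ni n$ and $C^\#\ni X$ be the hyperbolicity cones. Since they are connected and free of zeros of the determinants (\ref{polynomials}),
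\begin{equation}\label{definite}
 G|_{\cE_{n'}}<0\quad\text{for all }n'\in C\,,\qquad G|_{\cB_{X'}}>0\quad\text{for all }X'\in C^\#\,.
\end{equation}
Therefore (\ref{spacelike}) holds for every observer. No null covector vanishes anywhere on $C^\#$, which proves (a).

There are no hyperbolicity cones besides $\pm C$ and $\pm C^\#$. For let $n'$ be any hyperbolic covector. Every hyperplane containing $n'$ contains null covectors, so that $n'(X)\neq0$ by (\ref{spacelike}), and we may rescale to $n'(X)=1$. For non-zero $p\in X^\perp$, the four roots $s$ of $P(n'+sp)$ are real and non-zero. The number of positive ones is constant on the connected set $X^\perp\setminus\{0\}$, and $p\to-p$ reverses all signs, so this number is two. If $n'\neq n$, we take $p=n'-n$ and find that $P(n+sp)$ has two roots $s<0$ and two roots $s>1$. It thus has none in $[0,1]$, and $n'\in C$. The argument for $P^\#$ is the same.

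\section{Exclusion of real eigenvalues}\label{sec_necessary}
We now assume (d) and show that $J$ has no real eigenvector. Decomposable eigenvectors are easily excluded. If $u\wedge v$ is one, then it lies in $N_k$ for every non-zero $k$ in the span of $u$ and $v$. So $P$ vanishes on this plane, which meets $X^\perp$ non-trivially, contrary to (d).

For the remaining eigenvectors we need the local structure of the null cone, including its singular points. Up to equation (\ref{selfdual}), we use only that $J$ has no real decomposable eigenvector.

Let $k$ be null and $F=k\wedge a\in N_k$, so that $JF=k\wedge b$ for some $b$. We define the ray vector $Y_F$, and for each covector $q$ a quadratic form $S_q$ on $N_k$, by
\begin{equation}
 S_q(F)=q(Y_F)=G(q\wedge a,k\wedge a)=Q(q\wedge a,k\wedge b)\,.
\end{equation}
For $F\neq0$ the covectors $k,a,b$ are independent, because $F$ is not an eigenvector. So $Y_F$ is a non-zero vector annihilated by all three. Hence $F$ and $JF$ lie in $\cB_{Y_F}$, which means that $P^\#(Y_F)=0$.

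Conversely, let $Z\neq0$ be a real zero of $P^\#$. Then $F,JF\in\cB_Z$ for some $F\neq0$. These two forms are independent, and so span $k\wedge Z^\perp$ for some $k\in Z^\perp$. This $k$ is null, $F\in N_k$, and $Y_F$ is parallel to $Z$. The real zeros of $P^\#$ are thus precisely the multiples of ray vectors.

The forms $S_q$ describe how the degeneracy at $k$ is lifted. Consider the quadratic form $a\mapsto G((k+tq)\wedge a,(k+tq)\wedge a)$ on a fixed complement of $k$ in $V^*$. Its Schur complement with respect to the block that is non-degenerate at $t=0$ equals $2tS_q+O(t^2)$. With $r=\dim N_k$, it follows that
\begin{equation}\label{localization}
 P(k+tq)=c\,t^r\det S_q+O(t^{r+1})
\end{equation}
for a constant $c\neq0$ independent of $q$. It also follows, for non-degenerate $S_q$ and small $t>0$, that
\begin{equation}\label{signature}
 \operatorname{sig}G|_{\cE_{k+tq}}=\operatorname{sig}G|_{\cE_k}+\operatorname{sig}S_q\,,
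\end{equation}
where sig lists the numbers of positive and negative eigenvalues.

We claim that every null covector is of one of two types.
\begin{itemize}
\item[] \emph{Type A:} $Y_F=s(F)\,Y_0$ for a fixed vector $Y_0$ and a definite quadratic form $s$ on $N_k$.
\item[] \emph{Type B:} $r=2$, and every quadratic form on $N_k$ occurs among the $S_q$.
\end{itemize}
The second type is the conical point familiar from biaxial crystals. If $r=1$, then $k$ is of type A. If $r=3$, then $J$ preserves the odd-dimensional space $\cE_k$ and has a real eigenvector there, which is excluded.

Suppose then that $r=2$ and that $k$ is not of type B. The linear map $q\mapsto S_q$, from $V^*/\mathbb Rk$ to the quadratic forms on $N_k$, acts between three-dimensional spaces and therefore has a kernel. So there is a non-zero $F_0=k\wedge q$ such that $F_0,F,JF$ are linearly dependent for all $F\in N_k$.

If $F_0\notin N_k$, this forces $JF=\lambda F+\ell(F)F_0$ on $N_k$, with a constant $\lambda$ and a linear form $\ell$. The kernel of $\ell$ would then contain a decomposable eigenvector. Thus $F_0\in N_k$, and consequently $JN_k\subset N_k$. But then $F$ and $JF$ span the same plane $N_k$ for every $F\neq0$, so that all $Y_F$ are parallel. Since none of them vanishes, $k$ is of type A, and the claim is proved.

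Now let $F_*$ be a real eigenvector of $J$, so that necessarily $Q(F_*,F_*)\neq0$. The reflection
\begin{equation}
 \sigma F=F-2\,\frac{Q(F_*,F)}{Q(F_*,F_*)}\,F_*
\end{equation}
preserves $Q$ and commutes with $J$, and hence preserves $G$. The map $Z\mapsto\iota_ZF_*$ is an isomorphism from $V$ to $V^*$. For $F\in\cB_Z$, contracting $F_*\wedge F$ and $F_*\wedge F_*$ with $Z$ gives
\begin{equation}
 \iota_ZF_*\wedge F=Q(F_*,F)\,\iota_Z\vol\,,\qquad 2\,\iota_ZF_*\wedge F_*=Q(F_*,F_*)\,\iota_Z\vol\,,
\end{equation}
so that $\iota_ZF_*\wedge\sigma F=0$. Thus $\sigma$ maps $\cB_Z$ onto $\cE_{\iota_ZF_*}$, and
\begin{equation}\label{selfdual}
 P^\#(Z)=0\quad\Longleftrightarrow\quad P(\iota_ZF_*)=0\,.
\end{equation}
Over the complex numbers this is the classical self-duality of the Kummer surface \cite{hudson}. The point is that a \emph{real} duality of this kind is incompatible with (d).

Indeed, by (d) the set $\Sigma$ of null covectors with $k(X)=1$ is non-empty and compact. Choose a vector $Z'$, not parallel to $X$, with $F_*(Z',X)=0$. Let $k$ minimize $k(Z')$ on $\Sigma$, and put $Z=Z'-k(Z')X$. Then $k(Z)=0$, and all elements of $\Sigma$ are non-negative on $Z$. The convex wedge
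\begin{equation}
 \{\,q\;|\;q(X)>0\,,\ q(Z)<0\,\}
\end{equation}
therefore contains no null covector, so that the signature of $G|_{\cE_q}$ is constant on it. Whenever $q(Z)<0$, the covector $k+tq$ lies in this wedge for small $t>0$. By (\ref{signature}), all non-degenerate $S_q$ with $q(Z)<0$ thus have the same signature.

This rules out type B. For there, the covectors $q$ with definite $S_q$ and those with indefinite $S_q$ form two non-empty open sets. Both are invariant under $q\to-q$, and so both meet the half-space $q(Z)<0$.

Hence $k$ is of type A, and $q(Y_0)$ does not change sign on that half-space. This is only possible if $Y_0$ is parallel to $Z$, so that $P^\#(Z)=0$. By (\ref{selfdual}), the covector $\iota_ZF_*$ is null. But it annihilates $X$, since $F_*(Z,X)=F_*(Z',X)=0$. This contradicts (d), and completes the proof that (a)--(d) are equivalent.

In the classification of \cite{sww}, the area metric spacetimes are thus exactly the area metrics of Segr\'e types
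\begin{equation}
 [1\bar1\,1\bar1\,1\bar1]\,,\qquad[2\bar2\,1\bar1]\,,\qquad[3\bar3]\,,
\end{equation}
with no restriction on their parameters. The four other classes left open in \cite{rrs,rs} have real eigenvalues and contain no spacetime.

Finally, every subluminal vector $X'$ is an observer. Here subluminal means that every null covector has the same strict sign on $X'$ as on $C^\#$ \cite{fps}. The whole segment from an observer to $X'$ shares this property. Since each real zero of $P^\#$ is annihilated by a null covector, the segment contains no such zero, and $X'\in C^\#$.

\section{Hamiltonian formulation}\label{sec_hamiltonian}
Let $G$ define a spacetime, with its overall sign fixed by (c). Choose any linear coordinates with $dt\in C$ and $\partial_t\in C^\#$. In terms of $E_i=F_{i0}$ and $B^i=\frac12\epsilon^{ijk}F_{jk}$, the Lagrangian density is
\begin{equation}
 -\tfrac12G(F,F)=\tfrac12E\cdot\varepsilon E+E\cdot\chi B-\tfrac12B\cdot\nu B\,.
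\end{equation}
The symmetric matrices $-\varepsilon$ and $\nu$ represent $G$ on $\cE_{dt}$ and $\cB_{\partial_t}$. So $\varepsilon$ and $\nu$ are positive definite by (\ref{definite}), while the magnetoelectric matrix $\chi$ is unrestricted.

The inductions are $D=\varepsilon E+\chi B$ and $H=\nu B-\chi^TE$, and the momentum conjugate to $A_i$ is $-D^i$. The constraint analysis of \cite{rs} leaves the gauge-invariant variables $\Psi=(D,B)$, subject to $\nabla\cdot D=\nabla\cdot B=0$, with Hamiltonian density
\begin{equation}\label{hamiltonian}
 \mathcal H_0=\tfrac12(D-\chi B)\cdot\varepsilon^{-1}(D-\chi B)+\tfrac12B\cdot\nu B=:\tfrac12\Psi\cdot h\Psi\,,\qquad h\Psi=(E,H)\,.
\end{equation}
The symmetric matrix $h$ is positive definite. In other words, \emph{on every area metric spacetime the energy density is strictly positive, for every observer and every admissible initial data surface}. This is the positivity that is a separate hypothesis in \cite{ps,fps}.

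Since $\Psi$ is gauge invariant, its Dirac brackets equal its Poisson brackets, and no gauge needs to be fixed. The use of these variables goes back to Born and Infeld \cite{borninfeld}. For fields proportional to $e^{i\vec p\cdot\vec x}$, the equations of motion read
\begin{equation}\label{evolution}
 i\partial_t\Psi=R(\vec p)\,h\Psi\,,\qquad R(\vec p)=\begin{bmatrix}0&-\vec p\,\times\\ \vec p\,\times&0\end{bmatrix},
\end{equation}
and the constraints say that $\Psi$ lies in the range of the real symmetric matrix $R(\vec p)$. The brackets are
\begin{equation}\label{brackets}
 i\{\Psi(\vec x),\Psi(\vec y)^T\}=\int\frac{d^3p}{(2\pi)^3}\,R(\vec p)\,e^{i\vec p\cdot(\vec x-\vec y)}\,.
\end{equation}
Multiplying (\ref{evolution}) by $h$ shows that the evolution equations are symmetric hyperbolic.

No other constitutive tensor has a positive Hamiltonian, even if positivity is demanded only on the constraint surface. For let $G$ be arbitrary, and suppose that in some coordinates $\varepsilon$ is invertible, so that (\ref{hamiltonian}) is defined. Suppose further that $h$ is positive definite on the range of $R(\vec p)$ for every $\vec p\neq0$. On this range, $R(\vec p)h$ is self-adjoint with respect to $h$. It is also injective there, since $R(\vec p)h\Psi=0$ implies $\Psi\cdot h\Psi=0$. So all frequencies are real and non-zero. This is statement (d) with $X=\partial_t$, and $G$ defines a spacetime.

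\section{Diagonalization and quantization}\label{sec_quantization}
The positivity of $h$ reduces the diagonalization of the Hamiltonian to that of the real symmetric matrix
\begin{equation}
 \Omega(\vec p)=h^{1/2}R(\vec p)\,h^{1/2}=-\Omega(-\vec p)\,.
\end{equation}
For $\vec p\neq0$ it has, like $R(\vec p)$, two positive, two negative and two vanishing eigenvalues. Let $\omega^I(\vec p)$, $I=1,2$, be the positive ones, with real orthonormal eigenvectors $u^I(\vec p)$. They solve $P(-\omega,\vec p)=0$, and in general $\omega^I(-\vec p)\neq\omega^I(\vec p)$, unlike in the family treated in \cite{rs}.

The four vectors $u^I(\pm\vec p)$ form an orthonormal basis of the range of $\Omega(\vec p)$. The general real solution of (\ref{evolution}) and of the constraints is therefore
\begin{equation}\label{field}
 \Psi(t,\vec x)=\sum_{I}\int\frac{d^3p}{(2\pi)^3}\sqrt{\omega^I(\vec p)}\;h^{-1/2}u^I(\vec p)\left(a^I(\vec p)\,e^{-i\omega^I(\vec p)t+i\vec p\cdot\vec x}+\text{c.c.}\right).
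\end{equation}
We promote the amplitudes to operators on Fock space, with $[\hat a^I(\vec p),\hat a^{J\dagger}(\vec q)]=(2\pi)^3\delta^{IJ}\delta(\vec p-\vec q)$ as the only non-vanishing commutators. The spectral decomposition
\begin{equation}
 \Omega(\vec p)=\sum_I\left[\omega^I(\vec p)\,u^I(\vec p)u^I(\vec p)^T-\omega^I(-\vec p)\,u^I(-\vec p)u^I(-\vec p)^T\right]
\end{equation}
shows that the equal-time commutator of (\ref{field}) is precisely (\ref{brackets}). In the Hamiltonian, the terms with two creation or two annihilation operators drop out, because $u^I(\vec p)$ is orthogonal to $u^J(-\vec p)$. Thus
\begin{equation}\label{quantumhamiltonian}
 \hat H_0=\frac12\sum_I\int\frac{d^3p}{(2\pi)^3}\,\omega^I(\vec p)\left[\hat a^{I\dagger}(\vec p)\hat a^I(\vec p)+\hat a^I(\vec p)\hat a^{I\dagger}(\vec p)\right].
\end{equation}
After normal ordering this operator is non-negative, and the Fock vacuum is its only ground state.

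Writing $\Omega_+$ for the positive part of $\Omega$, the two-point function is
\begin{equation}\label{twopoint}
 \langle0|\hat\Psi(t,\vec x)\hat\Psi(0)^T|0\rangle=\int\frac{d^3p}{(2\pi)^3}\,e^{i\vec p\cdot\vec x}\;h^{-1/2}\,\Omega_+(\vec p)\,e^{-it\Omega(\vec p)}\,h^{-1/2}\,.
\end{equation}
The integrand is smooth for all $\vec p\neq0$, including the optical axes, because the positive eigenvalues are separated from the rest of the spectrum.

The spacetime Fourier transform of (\ref{twopoint}) is the restriction of that of the commutator to the positive frequency half of the null cone. The commutator of field strengths is given by the Pauli--Jordan propagator and does not depend on the foliation \cite{ps}. The positive frequency half of the cone is the same for all observers, by (a). Hence the vacuum does not depend on the choice of $dt\in C$ and $\partial_t\in C^\#$, and it is the ground state for all observers at once.

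\section{Application: Casimir effect in a general linear optical medium}\label{sec_casimir}
Consider two perfectly conducting plates at $x^3=0$ and $x^3=d$, at rest with respect to an observer $\partial_t$. Since the spatial coordinates are arbitrary, so is the orientation of the plates. As in \cite{rs}, the boundary conditions are $F_{01}=F_{02}=F_{12}=0$. In general the plates mix the two polarizations, so that the modes are no longer the standing waves used there. We therefore combine a transfer matrix description \cite{berreman} with the argument principle method of van Kampen, Nijboer and Schram \cite{vankampen}.

Take fields proportional to $e^{-i\omega t+ip_1x^1+ip_2x^2}$, and put $p=(p_1,p_2)$ and $q=(-\omega,p)\neq0$. Let $f(z)$ and $g(z)$ be the pull-backs of $F$ and $JF$ to the hyperplane $x^3=z$, so that the boundary condition reads $f=0$. Since $P(dx^3)\neq0$ by (\ref{spacelike}), $f$ and $g$ determine $F$. The field equations become
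\begin{equation}\label{transfer}
 q\wedge f=q\wedge g=0\,,\qquad f'=iq\wedge\iota_{\partial_3}F\,,\qquad g'=iq\wedge\iota_{\partial_3}JF\,.
\end{equation}
This is a first order system for four independent components, whose exponential solutions $e^{ikz}$ obey $P(-\omega,p,k)=0$. No root $k$ is real if $\operatorname{Im}\omega\neq0$, by hyperbolicity, or if $\omega=0$, by (\ref{spacelike}). For these frequencies, every solution is the sum of one that decays for $z\to+\infty$ and one that decays for $z\to-\infty$.

For the same frequencies, a solution on an interval or half-line vanishes if at each end it either decays or has $f=0$. For $\operatorname{Im}\omega\neq0$ this follows from Poynting's theorem, which expresses $\operatorname{Im}\omega\int\bar\Psi\cdot h\Psi\,dz$ through the vanishing flux at the ends. For $\omega=0$ one writes $E=-\nabla\phi$ and $H=-\nabla\psi$. The integral of $\bar\Psi\cdot h\Psi=\bar E\cdot D+\bar H\cdot B$ then reduces to boundary values of $\bar\phi D^3+\bar\psi B^3$, and $\phi$ and $B^3$ vanish where $f$ does. In both cases the conclusion rests on the positivity of $h$.

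The two spaces of decaying solutions thus have dimension at most two, hence exactly two, and each is parametrized by $f(0)$. This defines $2\times2$ matrices $\Gamma_\pm(\omega,p)$ through
\begin{equation}
 f(z)=e^{\mp z\Gamma_\pm}f(0)\qquad\text{for solutions decaying as }z\to\pm\infty\,.
\end{equation}
They are continuous in $q$, holomorphic in $\omega$ off the real axis and homogeneous of degree one, and their eigenvalues have positive real parts. The function
\begin{equation}
 \cD(\omega,p)=\det\left(1-e^{-d\Gamma_-}e^{-d\Gamma_+}\right)
\end{equation}
has no zeros for the frequencies considered, since a zero would give a solution with $f=0$ on both plates. The reality of the field equations and their invariance under $x\to-x$ imply $\cD(\bar\omega,p)=\overline{\cD(\omega,p)}$.

For fixed $p\neq0$, the eigenfrequencies $\omega_j$ between the plates are the zeros of the determinant $\Delta(\omega)$ of the map $g(0)\mapsto f(d)$, taken on solutions with $f(0)=0$. By (\ref{transfer}), $\Delta$ is an entire function of exponential type. The orders of its zeros count the modes, because the generator of time evolution is self-adjoint with respect to the energy. Solutions with $f(0)=0$ have the form $f(z)=(e^{z\Gamma_-}-e^{-z\Gamma_+})v$, so that off the real axis
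\begin{equation}\label{factorization}
 \Delta=\Delta_0\;e^{d\operatorname{tr}\Gamma_-}\;\cD\,,
\end{equation}
where $\Delta_0$ does not depend on $d$.

With a cut-off $\delta>0$, the zero-point energy of these modes is
\begin{equation}
 \frac12\sum_{\omega_j>0}\omega_je^{-\delta\omega_j}=\frac1{4\pi i}\oint d\omega\;\omega\,e^{-\delta\omega}\,\partial_\omega\ln\Delta\,,
\end{equation}
where the contour bounds the wedge $|\arg\omega|<\pi/4$. The first factor in (\ref{factorization}) contributes the self-energy of the plates, which exerts no force. The second contributes the bulk energy proportional to $d$, which is subtracted in the definition of the Casimir energy.

The third factor tends to one exponentially at large $|q|$, uniformly for $\pi/4\le|\arg\omega|\le3\pi/4$. In its contribution we may thus remove the cut-off, integrate by parts, and open the contour to the imaginary axis. Integrating over $p$, we obtain the Casimir energy per unit area on an arbitrary area metric spacetime,
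\begin{equation}\label{casimir}
 U(d)=\frac12\int_{\mathbb R^3}\frac{d\xi\,d^2p}{(2\pi)^3}\,\ln\left|\cD(i\xi,p)\right|=-\eta\,\frac{\pi^2}{720\,d^3}\,.
\end{equation}
The power law follows from the homogeneity of $\Gamma_\pm$, and the last equality defines the number $\eta$. The force per unit area is $-U'(d)=-\eta\pi^2/(240\,d^4)$.

This force is attractive whenever $\chi$ is a multiple of the identity, for arbitrary $\varepsilon$, $\nu$ and plate orientation. Such a $\chi$ drops out of the field equations, which at $\omega=i\xi\neq0$ become $\nabla\times\nu\nabla\times E+\xi^2\varepsilon E=0$. They are the stationarity conditions of the Hilbert norm
\begin{equation}
 \|E\|^2=\int_{-\infty}^{\infty}dz\left(\overline{\nabla\times E}\cdot\nu\,\nabla\times E+\xi^2\,\bar E\cdot\varepsilon E\right).
\end{equation}
Let $\Pi_z$ be the orthogonal projector onto the decaying fields that solve the equations on both sides of the plane $x^3=z$ and have continuous $E_1,E_2$. Integration by parts shows that these fields are orthogonal to all fields with $E_1=E_2=0$ on that plane. So $\Pi_zE$ is the one among them that agrees there with $E$ in its tangential components.

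It follows that $e^{-d\Gamma_-}e^{-d\Gamma_+}$ represents the positive contraction $\Pi_0\Pi_d\Pi_0$ on the range of $\Pi_0$. This matrix is invertible and $\cD\neq0$, so that $0<\cD<1$ and $\eta>0$. The argument is akin to that of Kenneth and Klich \cite{kenneth}, but it needs no mirror symmetry.

We finally evaluate (\ref{casimir}) for the whole family quantized in \cite{rs}. In its normal frame one has $\varepsilon=\nu=\operatorname{diag}(\alpha,\beta,\gamma)$, and $\chi$ is a multiple of the identity. Since the scale of $G$ is irrelevant, we set $\alpha\beta\gamma=1$. The Fresnel polynomial is then \cite{rs}
\begin{align}
 P(k)={}&k_0^4+k_1^4+k_2^4+k_3^4+\Big(\frac\beta\gamma+\frac\gamma\beta\Big)(k_2^2k_3^2-k_0^2k_1^2)\nonumber\\
 &+\Big(\frac\alpha\gamma+\frac\gamma\alpha\Big)(k_1^2k_3^2-k_0^2k_2^2)+\Big(\frac\alpha\beta+\frac\beta\alpha\Big)(k_1^2k_2^2-k_0^2k_3^2)\,,
\end{align}
and it is irreducible if $\alpha,\beta,\gamma$ are distinct. The reflection $x^3\to-x^3$ gives $\Gamma_+=\Gamma_-$. Hence $\cD=\prod_I(1-e^{-2d\kappa_I})$, where the $\kappa_I$ are the roots of $P(-i\xi,p_1,p_2,i\kappa)$ with positive real part.

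Now substitute
\begin{equation}
 (p_2,p_1,\xi)=\rho\left(\frac{u_1}{\sqrt\alpha},\frac{u_2}{\sqrt\beta},\frac{u_3}{\sqrt\gamma}\right),\qquad\kappa^2=\rho^2\lambda\,,
\end{equation}
with a unit vector $u$, so that $d\xi\,d^2p=\rho^2d\rho\,d^2u$. With $(a_1,a_2,a_3)=(\alpha^2,\beta^2,\gamma^2)$, the dispersion relation turns into
\begin{equation}\label{secular}
 \sum_iu_i^2\prod_{j\neq i}(a_j-\lambda)=0\,.
\end{equation}
Its roots $\lambda_1\le\lambda_2$ are the eigenvalues of the quadratic form $\operatorname{diag}(a_1,a_2,a_3)$ restricted to the plane orthogonal to $u$. Using $\int_0^\infty\rho^2\ln(1-e^{-b\rho})\,d\rho=-\pi^4/(45b^3)$, we find
\begin{equation}\label{sphere}
 \eta=\frac1{8\pi}\int_{S^2}d^2u\left(\lambda_1^{-3/2}+\lambda_2^{-3/2}\right).
\end{equation}

This expression is symmetric in $\alpha,\beta,\gamma$, so that we may label them such that $\alpha<\beta<\gamma$. The integral is carried out in appendix \ref{app_elliptic}, with the result
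\begin{equation}\label{closedform}
 \eta=\frac{\gamma}{\pi\alpha}\left[\sE'\tilde\sE'-(\sK-\sE)(\tilde\sK-\tilde\sE)\right]+\frac{\alpha}{\pi\gamma}\left[\sE\tilde\sE-(\sK'-\sE')(\tilde\sK'-\tilde\sE')\right].
\end{equation}
Here $\sK,\sE$ and $\tilde\sK,\tilde\sE$ are the complete elliptic integrals of the first and second kind with squared moduli
\begin{equation}\label{moduli}
 m=\frac{\beta^2-\alpha^2}{\gamma^2-\alpha^2}\qquad\text{and}\qquad\tilde m=\frac{\alpha^2}{\beta^2}\,(1-m)\,,
\end{equation}
and primes refer to $1-m$ and $1-\tilde m$. Only ratios of $\alpha,\beta,\gamma$ appear, so that (\ref{closedform}) holds for any normalization of $G$.

For $\beta\to\alpha$ or $\beta\to\gamma$, both brackets tend to $\pi/2$, and one recovers the bi-metric value $\frac12(\alpha/\gamma+\gamma/\alpha)$ of \cite{rs}. In the metric limit, $\eta=1$ is Legendre's relation. For $\alpha\ll\beta\ll\gamma$ one finds instead $\eta\sim\gamma/(\pi\alpha)$.

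Within this family, birefringence always strengthens the force at a given separation in the normal frame. To see this, describe $u$ by polar angles and put $c(\varphi)=a_1\cos^2\varphi+a_2\sin^2\varphi$. In the polar basis of the plane orthogonal to $u$, the restricted form has diagonal entries $c(\varphi+\pi/2)$ and $c(\varphi)\cos^2\theta+a_3\sin^2\theta$. By convexity, replacing the eigenvalues in (\ref{sphere}) by these entries does not increase the integrand. Integrating over $\theta$, and then comparing arithmetic and geometric means, gives
\begin{equation}
 \eta\ \ge\ \int_0^{2\pi}\frac{d\varphi}{4\pi}\left(\frac1{c^{3/2}}+\frac1{a_3\,c^{1/2}}\right)\ \ge\ \int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{1}{c\sqrt{a_3}}\ =\ \frac1{\sqrt{a_1a_2a_3}}\ =\ 1\,.
\end{equation}
Equality requires $c\equiv a_3$, and thus holds only for $\alpha=\beta=\gamma$.

In laboratory terms, consider a non-magnetic and non-dispersive biaxial crystal with principal refractive indices $n_1,n_2,n_3$, and plates normal to its third axis. Dividing $x^i$ by $\sqrt{n_i}$ and $t$ by $\sqrt{n_1n_2n_3}$ brings it to the normal form, with $(\alpha,\beta,\gamma)=(n_1,n_2,n_3)$. Since $U\,dt\,dx^1dx^2$ is invariant under this rescaling, the pressure is
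\begin{equation}
 -U'(d)=-\frac{n_3}{n_1n_2}\;\eta(n_1,n_2,n_3)\;\frac{\pi^2}{240\,d^4}\,.
\end{equation}

\section{Conclusions}
The range of validity of the canonical quantization of general linear electrodynamics has been determined in three steps.

First, the area metric spacetimes have been characterized completely. They are the constitutive tensors for which the sextic (\ref{criterion}) has no real root, and they fill exactly three algebraic classes. By (f), they form the interior of the set of tensors with hyperbolic dispersion relation. Once predictivity is required to survive small changes of $G$, the existence of observers and the energy-distinguishing property are thus consequences of it.

Second, the same criterion decides the stability of the quantum theory. It implies the uniqueness of the hyperbolicity double cone and the positivity of the energy density for all subluminal observers, which earlier treatments had to assume. The vacuum (\ref{twopoint}) therefore exists on every flat area metric spacetime. On any other background, no regular space-time split makes the Hamiltonian strictly positive on all transverse modes.

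Third, the positivity of the energy leads to the Casimir energy (\ref{casimir}) for all these spacetimes and all plate orientations. For the family of \cite{rs} it takes the closed form (\ref{closedform}), including the generic case of an irreducible dispersion relation.

Two questions remain open. We have proved attraction only in the absence of genuine magnetoelectric couplings in the rest frame of the plates, and we do not know whether $\eta$ is positive on every area metric spacetime. Moreover, the quantum theory constructed here is free and lives on a flat background. Since the criterion holds pointwise and gives symmetric hyperbolic evolution equations, it supplies the classical starting point for curved backgrounds, but the construction of states there and the coupling to charged fields are not addressed.

\appendix
\section{Hyperbolicity and real eigenvalues}\label{app_hyperbolic}
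Statement (a) implies (e), because every two-dimensional subspace of $V^*$ meets $X^\perp$ non-trivially. Statement (b) implies (f), because (b) is an open condition and implies (a). Both converses follow from one fact: \emph{if $P$ is hyperbolic and $J$ has no real decomposable eigenvector, then $J$ has no real eigenvalue.}

To prove this, let $P$ be hyperbolic with respect to $n$, and let $k$ be null. The analysis of section \ref{sec_necessary} applies up to (\ref{selfdual}). For both types of null covectors, $\det S_q$ is a non-zero polynomial in $q$. By (\ref{localization}), it is proportional to the lowest order term of the Taylor expansion of $P$ at $k$. For a homogeneous hyperbolic polynomial, this term is again hyperbolic with respect to $n$ \cite{abg}.

For type A, it follows that $n(Y_0)\neq0$. For type B, it follows that $S_n$ is non-degenerate. If $S_n$ were indefinite, we could write $S_n=x^2-y^2$ and choose $q$ with $S_q=2xy$. Then $\det S_{q+\lambda n}=-1-\lambda^2$ would have non-real roots. So $S_n$ is definite for both types, and $n(Y_F)\neq0$ for all ray vectors.

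Hence $P^\#$ has no non-trivial zero on $\ker n$. If there were a real eigenvector $F_*$, then by (\ref{selfdual}) the hyperplane $\{\iota_ZF_*\,|\,n(Z)=0\}$ would contain no null covector. But this hyperplane contains $n$, since $n=\iota_{Z_0}F_*$ implies $n(Z_0)=0$. This contradicts hyperbolicity and proves the fact.

A real decomposable eigenvector makes $P$ vanish on a plane, so that (e) implies (b).

For (f), suppose that $G-\lambda Q$ is degenerate for some real $\lambda$. Replacing this form by a congruent and arbitrarily close one, we can arrange that its kernel contains an $F_*$ with $Q(F_*,F_*)\neq0$. A further small change of $G$ on the $Q$-orthogonal complement of $F_*$ makes all six eigenvalues of $J$ distinct. Indeed, the discriminant is a polynomial in that block of $G$, and diagonal examples show that it does not vanish identically.

The eigenvectors now form a $Q$-orthogonal basis of $\Lambda\otimes\mathbb C$, so that none of them is decomposable, while $\lambda$ is still a real eigenvalue. By the fact just proved, the perturbed tensor is not hyperbolic. Thus (f) implies (b).

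The second condition in (e) cannot be dropped. For $\varepsilon=\chi=1$ and $\nu=\operatorname{diag}(1,1,0)$, the tensor $G$ is invertible and $P=(k_0^2-\vec k^{\,2})(k_0^2-k_3^2)$ is hyperbolic, but $dx^1\wedge dx^2$ is a real eigenvector of $J$.

\section{Evaluation of the Casimir integral}\label{app_elliptic}
Up to a factor, (\ref{sphere}) is the sum of the volumes enclosed by the two sheets of a Fresnel wave surface. We evaluate it in elliptic coordinates on the sphere. This is a nineteenth-century technique for such integrals (see for instance \cite{roberts}), and we claim no novelty for the method of integration.

Let $a_1<a_2<a_3$ and $w(\lambda)=\prod_i(\lambda-a_i)$. By (\ref{secular}), one has $u_i^2=(a_i-\lambda_1)(a_i-\lambda_2)/w'(a_i)$. So $\lambda_1\in(a_1,a_2)$ and $\lambda_2\in(a_2,a_3)$ are coordinates on each of the eight octants, with
\begin{equation}
 d^2u=\frac{(\lambda_2-\lambda_1)\,d\lambda_1d\lambda_2}{4\sqrt{|w(\lambda_1)w(\lambda_2)|}}\,.
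\end{equation}
Let $I_s$ and $I'_s$ denote the integrals of $\lambda^s|w(\lambda)|^{-1/2}$ over the lower and the upper interval. Then
\begin{equation}
 4\pi\eta=I_0I'_{-1/2}-I_1I'_{-3/2}+I'_1I_{-3/2}-I'_0I_{-1/2}\,.
\end{equation}
Let a tilde indicate the replacement of $(a_1,a_2,a_3)$ by $(1/a_3,1/a_2,1/a_1)$. Since $a_1a_2a_3=1$, the substitution $\lambda\to1/\lambda$ gives $I_s=\tilde I'_{-s-1/2}$ and $I'_s=\tilde I_{-s-1/2}$. Hence
\begin{equation}\label{bilinear}
 4\pi\eta=\big(I_0\tilde I_0-I_1\tilde I_1\big)+\big(I'_1\tilde I'_1-I'_0\tilde I'_0\big)\,.
\end{equation}
Put $l=a_3-a_1$. The substitutions $\lambda=a_1+(a_2-a_1)\sin^2\vartheta$ and $\lambda=a_3-(a_3-a_2)\sin^2\vartheta$ yield
\begin{equation}
 I_0=\frac{2\sK}{\sqrt l}\,,\qquad I_1=\frac{2(a_3\sK-l\sE)}{\sqrt l}\,,\qquad I'_0=\frac{2\sK'}{\sqrt l}\,,\qquad I'_1=\frac{2(a_1\sK'+l\sE')}{\sqrt l}\,.
\end{equation}
The same formulae hold with tildes, where $\tilde l=l/(a_1a_3)$ and the squared moduli are those of (\ref{moduli}). Multiplying out, one finds
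\begin{align}
 I_0\tilde I_0-I_1\tilde I_1&=4\sqrt{a_1a_3}\left[\frac{\sE\tilde\sE}{a_3}-\frac{(\sK-\sE)(\tilde\sK-\tilde\sE)}{a_1}\right],\\
 I'_1\tilde I'_1-I'_0\tilde I'_0&=4\sqrt{a_1a_3}\left[\frac{\sE'\tilde\sE'}{a_1}-\frac{(\sK'-\sE')(\tilde\sK'-\tilde\sE')}{a_3}\right].
\end{align}
Inserting these into (\ref{bilinear}), with $\sqrt{a_3/a_1}=\gamma/\alpha$, gives (\ref{closedform}).

\end{document}
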